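# Stopping Escape in the Standard Map with the Smallest Discs

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Standard Map when every orbit that enters a small control set is restarted. Earlier simulations showed that discs around hyperbolic points slow the escape from an island. We determine what it takes to stop the escape completely.

For the main resonance and $k\to0$, the smallest disc that does so has radius $\sim\sqrt{5\omega}\,e^{-\pi^2/(2\sqrt k)}$, where $\omega$ is Lazutkin's constant. The hyperbolic point is its asymptotically optimal centre. We obtain the limiting fraction of the flux that a smaller disc intercepts. Two displaced discs stop all escape with half the area, and the sharp limit for many discs is $\pi$ times the turnstile flux.

For every newborn chain of at least six islands, a displaced disc stops all escape with a vanishing fraction of the area that centred discs require.

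## I. Introduction

Chaotic orbits leave the neighbourhood of a Kolmogorov-Arnold-Moser (KAM) island slowly, because they must pass through the turnstiles of partial barriers [1,2]. The manifolds of hyperbolic periodic points organize this transport, both in model maps [3] and in fusion plasmas [4]. It is therefore natural to try to control transport by acting near those points.

Krüger *et al.* [5] reduced stickiness numerically by perturbing orbits in small discs around hyperbolic points. Díaz, Palmero, Caldas and Leonel [6] restarted the orbits that enter such discs and measured a diffusion exponent. They found that the exponent falls, that it falls further for larger discs, and that a hyperbolic point works better than a random one. The suppression was partial, and neither the required radius nor the best position was determined.

Rigorous results on where to place a hole are available for expanding or uniformly hyperbolic maps [7–9], which have no islands. Hamiltonian control [10] builds a barrier by adding a term to the map, which is a different problem.

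Here we prove sharp results on the size and position of discs that suppress escape completely. To our knowledge they are the first for a resonance of the Standard Map. In terms of escaping flux and for small $k$, they turn the three observations of [6] into explicit laws. They also give controls that need less area than those of [6]. The sharp results are asymptotic, and we add two weaker statements that need no small parameter.

Section II defines the control problem and Sec. III collects the known tools. Section IV states and proves the results, and Sec. V discusses their scope.

## II. Description of the model and the method

The Standard Map $T$ acts on the torus by
$$p'=p+k\sin q,\qquad q'=q+p'. \tag{1}$$
It preserves the area $|\cdot|$ and commutes with the mirror symmetry $(q,p)\mapsto(-q,-p)$. Discs are closed and Euclidean in $(q,p)$. We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ stays between two positive constants.

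We use the restarting rule of [6] and assess it as follows.

1. Choose a region $R$, a target $B$ disjoint from $R$, and a control set $\Omega$.
2. Draw an initial point from a density on $R$ and iterate. Whenever the orbit lands in $\Omega$, draw a new initial point. An orbit *escapes* if it lands in $B\setminus\Omega$.
3. Let $\mathcal L$ be the set of points of $T(R)\setminus R$ whose uncontrolled orbit reaches $B$ before returning to $R$. We call that piece of orbit a *passage*. The *flux* is $\Phi=|\mathcal L|$.
4. Let $\Phi(\Omega)$ be the area of the points of $\mathcal L$ whose passage meets $\Omega$. We say that $\Omega$ *seals* if $\Phi(\Omega)=\Phi$.

Every escape ends with a passage. So if $\Omega$ seals, almost surely no orbit ever escapes. If the initial density is positive on $R$, sealing is also necessary for this.

The exponent $\delta$ of [6] is the slope of a grid entropy $S_j$ against $\ln j$ over a window $j_1\le j\le j_2$. Under a sealing control, only the $N_0$ boxes that meet $R$ or a passage are ever occupied. Hence $S_j\le\ln N_0$ for all $j$, and such a slope is at most $(\ln N_0-S_{j_1})/\ln(j_2/j_1)$. We work with the flux because it depends on neither a grid nor a window.

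We consider two regimes.

**(A) The main resonance.** Here $k\to0^+$, and we put $n=1$.

**(B) A chain emitted by the elliptic point $(\pi,0)$.** Let $0<a/n<1/2$ be a reduced fraction with $n\ne4$. Put $k_0=4\sin^2(\pi a/n)$ and let $\varepsilon=k-k_0\to0^+$. The chain has $m=\operatorname{lcm}(2,n)\ge6$ islands. This includes the values $m=6,10,16$ considered in [6].

In both regimes there are coordinates $(x,y)$, with constant area element $J\,dx\,dy$, in which
$$F:=T^n=\mathrm{id}+h\,[(y,\sin x)+o(1)],\qquad h\to0, \tag{2}$$
uniformly on compact subsets of $\mathbb C^2$. In (A) take $x=q$, $y=p/\sqrt k$ and $J=\sqrt k$. For (B) this is Lemma 5, where $y$ increases outwards. The map $F$ has a saddle $O$, which we place at the origin, and a saddle $O'$ near $(-2\pi,0)$. We fix $h$ so that their multipliers are $e^{\pm h}$.

We use the usual resonance boundary [1,2]. Let $\Gamma$ be the arc that follows the upper unstable manifold of $O'$ to the line $x=-\pi$, runs along this line to the stable manifold of $O$, and follows that manifold to $O$. The region $R$ is enclosed by $\Gamma,T\Gamma,\dots,T^{n-1}\Gamma$, together with their mirror images when $n$ is odd.

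Applying $T$ changes this boundary only by replacing $\Gamma$ with $F\Gamma$, and likewise for the mirror image. So $T(R)\setminus R$ is the exit set $L$ between $\Gamma$ and $F\Gamma$, together with $-L$ when $n$ is odd. Under $F$, the points of $L$ travel just outside the separatrix and pass $O$. The target $B$ consists of their first iterates with $x\ge1$, again with mirror images for odd $n$. Thus $\mathcal L=L$ for even $n$, and $\mathcal L=L\cup(-L)$ for odd $n$.

## III. Previous results

We use three published theorems.

*Splitting angle* [11,12]. In (A), the two manifolds that form $\Gamma$ intersect on $q=-\pi$ at an angle
$$\alpha\sim\pi\omega h^{-2}e^{-\pi^2/h},\qquad\omega=1118.8277\ldots \tag{3}$$
Since $k=4\sinh^2(h/2)$, we may replace $h$ by $\sqrt k$ in this formula.

*No saddle connections* [13]. A real analytic map of the plane that extends to an automorphism of $\mathbb C^2$ has no saddle connection. This applies to the lift of every power of $T$.

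*Resonant normal form* (see [14]). Near a resonant elliptic point, an analytic area-preserving family is symplectically conjugate, to any finite order in the variables and the parameter, to the resonant rotation composed with the time-one map of a Hamiltonian invariant under that rotation. For an odd map only terms of even degree occur in this Hamiltonian, and the conjugacy is odd.

The next two lemmas follow Moser [15] and Fontich and Simó [16]. We include proofs of the forms that we need.

**Lemma 1.** *On a fixed complex neighbourhood of $\{y=\pm2\sin(x/2),\ |x|\le4\}$, the map $F$ is the time-one map of a real analytic Hamiltonian $E$ for the form $J\,dx\wedge dy$. Moreover $E(O)=0$ and*
$$E=hJ\,[\,y^2/2+\cos x-1+o(1)\,]. \tag{4}$$

*Proof.* In eigencoordinates, $F=(\lambda u+hf_1,\ \lambda^{-1}v+hf_2)$ with $\lambda=e^h$. The $f_i$ vanish to second order and are uniformly bounded on a fixed polydisc. By [15], a series $\Psi=(\Psi_1,\Psi_2)$ conjugates $F$ to $(u,v)\mapsto(\Lambda u,v/\Lambda)$, where $\Lambda=\Lambda(uv)$.

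Let $[\,\cdot\,]_j$ collect the terms with $\deg u-\deg v=j$, and normalize $[\Psi_1]_1=u$ and $[\Psi_2]_{-1}=v$. Then
$$(\Lambda-\lambda)u=h[f_1\circ\Psi]_1,\qquad(\Lambda^j-\lambda)[\Psi_1]_j=h[f_1\circ\Psi]_j\quad(j\ne1),$$
and similarly for $\Psi_2$.

Use the norm $\|\sum c_{il}u^iv^l\|=\sum|c_{il}|\varrho^{i+l}$, with $\varrho$ small and fixed. If $\|\Psi-\mathrm{id}\|\le\varrho$, then $\|f_i\circ\Psi\|\le C\varrho^2$, so $\|\ln\Lambda-h\|\le h/4$. A geometric series gives $\|(\Lambda^j-\lambda)^{-1}\|\le C/h$ for all $j\neq1$. The equations therefore return $\|\Psi-\mathrm{id}\|\le C'\varrho^2\le\varrho$. Induction on the degree proves this bound uniformly in $h$.

The Jacobian of $\Psi$ is invariant under the normal form, so it is a function of $uv$. Thus $F$ is generated near $O$ by a function $E$ of $uv$, and $E/(hJ)$ is uniformly bounded. Extend $E$ along the four separatrix arms by invariance. This takes $O(1/h)$ iterates, which converge to the pendulum flow by (2), so the bound persists. Comparing the time-one map of $E$ with (2) gives (4). ∎

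Let $t$ be the time of this flow, measured from the line $x=-\pi$. The area element is $dt\,dE$, and the stable manifold is $E=0$. If the unstable manifold is the graph $E=\Theta(t)$, then up to boundary points
$$L=\{0\le t<1,\ 0<E<\Theta(t)\}.$$
We put $w=\max\Theta$.

**Lemma 2.** *In both regimes $0<w=O(e^{-3\pi^2/(4h)})$. In (A),*
$$\Theta(t)=w\,[\pm\sin2\pi t+o(1)],\qquad w\sim2\omega e^{-\pi^2/h}. \tag{5}$$

*Proof.* Use the normal form at $O'$ to parametrize the unstable manifold so that $F\gamma(\tau)=\gamma(\tau+1)$ and $x(\gamma(0))=-\pi$. By (2) and the uniform bound on $\Psi$, the curves $\gamma(\tau/h)$ converge to $(4\arctan e^\tau-2\pi,\ 2\operatorname{sech}\tau)$ on compact subsets of $|\operatorname{Im}\tau|<\pi/2$.

Hence $g=E\circ\gamma$ extends to a 1-periodic function that is uniformly bounded for $|\operatorname{Im}\tau|\le3\pi/(8h)$. Its $j$th Fourier coefficient is $O(e^{-3\pi^2|j|/(4h)})$. For $0\le\tau\le1$ we have $\Theta(t)=g(\tau)$ and $dt/d\tau\to1$.

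The identity $|T(R)|=|R|$ gives $\int_0^1\Theta\,dt=0$. So $g$ has a zero, which yields the upper bound on $w$. Also $\Theta\not\equiv0$ by [13], so $w>0$.

In (A), $g(0)=0$ and $|g'(0)|=|\nabla E|\,|\gamma'|\sin\alpha\sim4h^2\alpha$. Therefore
$$g=g_1\sin2\pi\tau+g_2(\cos2\pi\tau-1)+O(e^{-3\pi^2/(2h)}),\qquad|g_1|\sim2\omega e^{-\pi^2/h}.$$
The vanishing integral forces $g_2=o(|g_1|+|g_2|)$, and (5) follows. ∎

## IV. Analytical results

The Hessian of $E$ at $O$, in the variables $(q,p)$, has determinant $-h^2$. Write its eigenvalues as $\sigma>0$ and $-h^2/\sigma$. In (A), Eq. (4) gives $\sigma\to1$. In (B), Lemma 5 will give $\sigma\asymp\varepsilon$. In both regimes $h/\sigma\to0$. The natural unit of length is
$$\ell=\sqrt{2w/\sigma}.$$
In (A), Eq. (5) gives
$$\ell\sim2\sqrt\omega\,e^{-\pi^2/(2\sqrt k)},\qquad\Phi\sim2w/\pi\sim\ell^2/\pi. \tag{6}$$

**Theorem 1 (main resonance).** *As $k\to0^+$, the following hold.*

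*(a) The smallest radius of a sealing disc is $\sim\frac{\sqrt5}2\ell$, and a disc centred at $O$ achieves this. The centre $(q_0,p_0)$ of any sealing disc with this asymptotic radius satisfies $\sqrt k\,|q_0|+|p_0|=o(\ell)$.*

*(b) For fixed $\rho$, the disc of radius $\rho\ell$ centred at $O$ intercepts a fraction of the flux that tends to*
$$G(\rho)=\int_0^1\arccos(e)\,\min\Big\{1,\ 2\sqrt{(\rho^2-e)_+/e}\Big\}\,de.$$
*The function $G$ increases strictly from $0$ to $1$ on $[0,\sqrt5/2]$. A disc of the same radius about any other point, chosen independently of $k$, intercepts only the exponentially small fraction $O(\ell/\sqrt k)$.*

*(c) There is a sealing pair of discs of radius $\sim\frac{\sqrt5}4\ell$, neither of which contains $O$. No asymptotically smaller disc intercepts almost all of $L$.*

*(d) Let $A_N$ be the infimum of the sum of the areas of $N$ discs that together seal. Then $\liminf_{k\to0}A_N/\Phi\ge\pi$ for every $N$, and $\limsup_{k\to0}A_N/\Phi\to\pi$ as $N\to\infty$.*

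| Sealing control | Radius | Area$/\Phi$ |
|---|---|---|
| Best single disc | $\sqrt5\,\ell/2$ | $5\pi^2/4$ |
| Two displaced discs | $\sqrt5\,\ell/4$ | $5\pi^2/8$ |
| Best $N$ discs, $N\to\infty$ | | $\pi$ |
| Best measurable set (Proposition 1) | | $1$ |

*Table I. Limiting cost of stopping all escape from the main resonance.*

**Theorem 2 (emitted chains).** *Consider any chain in regime (B). For odd $n$, use each disc together with its mirror image. Then $0<w\le\exp(-c_1\varepsilon^{-m/4})$ for some $c_1>0$, and the following hold.*

*(a) The smallest sealing disc centred at $O$ has area $\sim2\pi w/\sigma\asymp w/\varepsilon$. Any sealing union of discs centred at hyperbolic points of the chain has area at least a positive constant times $w/\varepsilon$.*

*(b) A disc of area $\sim\pi w/2$, centred at distance $\sim\sqrt w/h$ from $O$, seals.*

*Displacing the disc therefore reduces the required area by a factor $\sim4/\sigma\asymp1/(k-k_0)$.*

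### A. The escape channel near the hyperbolic point

Take orthonormal axes $(X,Y)$ at $O$ in which the quadratic part of $E$ is $\sigma Y^2/2-h^2X^2/(2\sigma)$. Orient them so that the passages from $L$ have $Y>0$ and increasing $X$. For $s\ge0$, put $X_s=-s\ell\sigma/h$ and define the trapezoid
$$Q_s=\Big\{s\le Y/\ell\le\sqrt{s^2+1},\quad|X-X_s|\le\sigma Y/2\Big\}.$$

**Lemma 3.** *If $s=O(\sigma^{-1/2})$, every passage from $L$ has a point within distance $o(\sqrt w)$ of $Q_s$, uniformly over the passages.*

*Proof.* All points considered lie within $h^{-C}\sqrt w$ of $O$, and the third derivatives of $E$ there are bounded by a power of $1/h$. Since $w$ is exponentially small, replacing $E$ by its quadratic part changes the positions below by $O(h^{-C'}w^{3/4})=o(\sqrt w)$.

The $F$-iterates of a point of $L$ are the integer times of a flow line with $E=ew$, where $0<e\le1$. This line crosses $X=X_s$ at height $Y=\ell\sqrt{s^2+e}$. Within time $1/2$ of the crossing,
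$$\dot X=\sigma Y,\qquad\dot Y=h^2X/\sigma=O(h\sqrt w/\sigma)=o(\sqrt w).$$
So this arc stays within $o(\sqrt w)$ of a horizontal chord of $Q_s$. It lasts one unit of time, so it contains an iterate. ∎

Any disc containing $Q_s$ therefore intercepts all of $L$ once its radius is increased by $o(\sqrt w)$. We use two such discs.

The triangle $Q_0$ lies in the disc centred at $O$ with
$$r_c^2=\ell^2(1+\sigma^2/4). \tag{7}$$

Next take $s=(2-\sigma)/(2\sqrt{2\sigma})$, so that $\sqrt{s^2+1}=(2+\sigma)/(2\sqrt{2\sigma})$. Choose the centre
$$(X,Y)=\Big(X_s,\ \frac{4+\sigma^2}{4\sqrt{2\sigma}}\,\ell\Big). \tag{8}$$
Relative to this centre, the vertices of $Q_s$ are $\sigma\ell/(4\sqrt{2\sigma})$ times
$$(\pm(2+\sigma),\ 2-\sigma)\qquad\text{and}\qquad(\pm(2-\sigma),\ -2-\sigma).$$
They lie on one circle, whose radius satisfies
$$r_d^2=\frac{\sigma(4+\sigma^2)}{16}\,\ell^2=\frac{4+\sigma^2}8\,w=\frac\sigma4\,r_c^2. \tag{9}$$

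### B. Effect of the radius and the position

A smaller disc might still seal if the escaping orbits arrived at favourable phases. We now exclude this in regime (A). The mechanism is the logarithmic divergence of the travel time, familiar from the separatrix map [17].

**Lemma 4.** *In (A), let $D$ have radius $\rho\ell$ and centre $(q_0,p_0)=(s\ell/h,\ c\ell)$, with $|q_0|,|p_0|\le\pi$. Let $k\to0$ along a sequence on which $\rho$ has a finite limit.*

*(i) If $|s|+|c|\to\infty$, then $\Phi(D)=o(w)$. If the centre stays away from $O$, then $\Phi(D)=O(w\ell/h)$.*

*(ii) Suppose $s$ and $c$ have finite limits, and denote all limits by the same letters. Put*
$$P=\sqrt{s^2+e},\qquad\tau_\pm(e)=\frac2P\sqrt{\big(\rho^2-(P\mp c)^2\big)_+}.$$
*For any interval $Z\subset(0,1)$, the points $z\in L$ with $E(z)/w\in Z$ for which the passage of $\pm z$ meets $D$ have area*
$$\frac w\pi\int_Z\arccos(e)\,\min\{1,\tau_\pm(e)\}\,de+o(w). \tag{10}$$

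*Proof.* By symmetry it suffices to treat the passages from $L$.

(i) By (4), their flow lines satisfy $p\ge c_2h|q|$ for some $c_2>0$, and $\dot q=p(1+o(1))$. If $D$ meets them and $|s|+|c|\to\infty$, then $p/\ell\to\infty$ on $D$. Each line therefore spends a time $O(\ell/p)=o(1)$ in $D$.

At each energy, the measure of the intercepted phases $t\in[0,1)$ is at most this time. Integrating over $0<E<w$ gives the first claim. If the centre stays away from $O$, then $p\asymp h$ wherever $D$ meets these lines, which gives the second.

(ii) We may assume that $Z$ is compact. Let $\vartheta(e)$ be the flow time from $q=-\pi$ to $q=q_0$ at energy $ew$. At that crossing, $p$ and $\dot q$ are both $\ell(P+o(1))$, while $\dot p=O(h\ell)$. So, up to a set of measure $o(1)$, the line is in $D$ during an interval of length $\tau_+(e)$ centred at $\vartheta(e)$. By (5), the required area is
$$w\int_Z\int_0^1\mathbf 1[\pm\sin2\pi t>e]\ \mathbf 1\big[\operatorname{dist}(t-\vartheta(e),\mathbb Z)\le\tau_+(e)/2\big]\,dt\,de+o(w), \tag{11}$$
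with the sign of (5).

In the coordinates of Lemma 1, the flow divides $v$ by $\Lambda$ in unit time. Hence
$$\vartheta(e)=\vartheta_1(e)+\frac{\ln(v_1/v(e))}{\ln\Lambda}.$$
Here $\vartheta_1$ is the time needed to reach a fixed section $v=v_1$, and $v(e)$ is the value of $v$ at $q=q_0$.

Both $h\vartheta_1$ and $h^{-1}\ln\Lambda$ are uniformly analytic functions of $ew/(hJ)$. Their $e$-derivatives are thus exponentially small, whereas $\ln v(e)=O(1/h)$. The linear part of $v$ tends to a multiple of $y-x$. So $hv(e)/\ell$ converges in $C^1(Z)$ to a nonzero multiple of $P-s$. It follows that
$$h\,\vartheta'(e)\to-\frac1{2P(P-s)}\ne0\quad\text{uniformly on }Z. \tag{12}$$

The inner integral in (11) equals $\sum_ja_j(e)\exp(2\pi ij\vartheta(e))$. Each $a_j$ is a product of Fourier coefficients of two intervals, so $|a_j|\le C/j^2$ for $j\ne0$. By (12) and the Riemann–Lebesgue lemma, each term with $j\ne0$ has integral $o(1)$ over $Z$. Finally, $a_0=\pi^{-1}\arccos(e)\min\{1,\tau_+\}$. ∎

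*Proof of Theorem 1.* Part (b) follows from (6) and Lemma 4, with $s=c=0$ in (ii).

For the lower bounds, take a fixed number of discs of radius $O(\ell)$. Pass to a subsequence on which each falls under case (i) or (ii). Those in case (i) contribute $o(w)$. If the discs intercept almost all of $\pm L$, then (10), applied to every $Z$, gives
$$\sum_i\tau_{i,\pm}(e)\ge1\qquad(0<e\le1), \tag{13}$$
where the sum is over the discs in case (ii). For a single disc this says
$$\rho^2\ge P^2/4+(P\mp c)^2\qquad\text{for }|s|\le P\le P_1:=\sqrt{s^2+1}. \tag{14}$$

(a) A sealing disc satisfies (14) with both signs. Taking $P=P_1$ gives
$$\rho^2\ge\tfrac54(1+s^2)+c^2.$$
So $\rho\ge\sqrt5/2$, with equality only if $s=c=0$. The disc (7) is its own mirror image. It therefore intercepts both $L$ and $-L$, and it attains the bound.

(c) The disc (8)–(9) and its mirror image seal. Their radius is $\sim\sqrt5\,\ell/4$ and their distance from $O$ is $\asymp\ell/h$. For the lower bound, add (14) at $P=P_1$ and at $P=|s|$ with weights $3/4$ and $1/4$, and minimize over $c$:
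$$16\rho^2\ge3P_1^2+s^2+3(P_1-|s|)^2=5+(P_1-3|s|)^2\ge5.$$

(d) Since $de=2P\,dP$, the integral $\int_0^1\tau_{i,\pm}\,de$ is twice the area of a horizontal slice of a disc of radius $\rho_i$. The slices for the two signs do not overlap. Integrating (13) and adding the two signs gives $\sum_i\pi\rho_i^2\ge1$. So the total area is at least $(1-o(1))\ell^2\sim\pi\Phi$.

Conversely, $Q_0/\ell$ tends to a triangle of area $1/2$. For any $\eta>0$, cover that closed triangle by finitely many open discs of total area below $1/2+\eta$. By Lemma 3, these discs, scaled by $\ell$, and their mirror images seal for small $k$. ∎

### C. Chains emitted by the main island

The pendulum approximation of a weak resonance is standard when the resonant coefficient is nonzero [18]. We show that for the Standard Map this coefficient never vanishes. The positivity argument resembles the one for the semistandard map [19].

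**Lemma 5.** *In regime (B), Eq. (2) holds with $h\asymp\varepsilon^{m/4}$ and $\sigma\asymp\varepsilon$. The coordinate change and its inverse have derivatives bounded by powers of $1/h$. The $m$ saddles form one orbit of $T$ if $n$ is even, and two mirror-image orbits if $n$ is odd.*

*Proof.* With $\xi=q-\pi$, orbits satisfy
$$\xi^{(j+1)}-2\xi^{(j)}+\xi^{(j-1)}=-k\sin\xi^{(j)}. \tag{15}$$
The map is odd in $(\xi,p)$. So in action-angle variables its normal form Hamiltonian is
$$K=K_0(I,\varepsilon)+b\,I^{m/2}\cos m\varphi+O\big(I^{m/2}(I+|\varepsilon|)\big),\qquad b\ge0,$$
with $\partial_IK_0=\nu\varepsilon-\beta I+O((I+|\varepsilon|)^2)$. Inserting $\xi^{(j)}=A\cos j\theta+O(A^3)$ into (15) gives $4\sin^2(\theta/2)=k(1-A^2/8+\cdots)$. Hence $\nu>0$ and $\beta>0$.

*The coefficient $b$ is nonzero.* Suppose $b=0$. Set $\varepsilon=0$ and $\zeta=e^{2\pi ia/n}$, and treat the complex normal coordinates $z,\bar z$ as independent. The terms of $K$ of degree at most $m$ then have zero vector field on $\bar z=0$. On that line the map is $z\mapsto\zeta z$ up to $O(z^{m+1})$.

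Restricting $\xi$ to this line and rescaling $z$ gives an odd series $\xi(z)=z+\sum_{j\ge3}\xi_jz^j$. By (15),
$$d_j\xi_j=d_1(\sin\xi)_j\quad\text{for odd }j\le m-1,\qquad d_j=2-\zeta^j-\zeta^{-j}, \tag{16}$$
where $(\cdot)_j$ is the coefficient of $z^j$.

For odd $j$ with $1<j<m-1$ we have $d_j\ne d_1$, so (16) determines $\xi_j\in\mathbb Q(\zeta)$. Since $d_{m-1}=d_1$, the last equation is a relation for $\zeta$ with rational coefficients. By Galois conjugation, (16) is then solvable for every primitive $n$th root of unity. We choose a convenient one.

For even $n$, take $\zeta=e^{2\pi i/n}$. Then $d_j>d_1$ for $1<j<m-1$. The series $\psi(z)=-i\xi(iz)$ satisfies
$$(d_j-d_1)\psi_j=d_1(\sinh\psi-\psi)_j.$$

For odd $n$, take $\zeta=-e^{i\pi/n}$. Then $0\le d_j<d_1$ for odd $1<j<m-1$. The series $\psi=\sin\xi$ satisfies
$$(d_1-d_j)\psi_j=d_j(\arcsin\psi-\psi)_j.$$

In both cases $\psi_1=1$, and all odd Taylor coefficients of $\sinh$ and $\arcsin$ are positive. Induction gives $\psi_j\ge0$ for $j<m-1$. At $j=m-1$ the left side vanishes and the right side is positive. This contradiction proves $b>0$.

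*Scaling.* Let $I_0\sim\nu\varepsilon/\beta$ be the small zero of $\partial_IK_0$. Put
$$\mu=(bI_0^{m/2}/\beta)^{1/2},\qquad I=I_0+\mu y,\qquad x=\pi-m\varphi.$$
Since $m\ge6$, we have $\mu/I_0\to0$. On complex compact sets,
$$K=\text{const}-\beta\mu^2\,[\,y^2/2+\cos x+o(1)\,].$$
Taking the normal form to high enough order gives (2), with $h\sim nm\beta\mu$ and $J=\mu/m$. The derivative bounds follow from these explicit scalings.

In the variables $(q,p)$ we have $|\nabla x|\asymp\varepsilon^{-1/2}$ and $|\nabla y|\asymp\varepsilon^{1/2}/\mu$, and the second dominates. By (4), $\sigma\sim hJ|\nabla y|^2\asymp\varepsilon$.

Finally, $x$ is defined modulo $2\pi m$. The map $T$ shifts it by $-2\pi am/n+o(1)$, and the mirror symmetry shifts it by $\pi m$. This gives the orbits of the saddles. ∎

*Proof of Theorem 2.* The bound on $w$ follows from Lemmas 2 and 5. Since $\sigma\to0$, Eq. (7) gives a centred sealing disc of radius $\sim\ell$. Equations (8) and (9) give part (b).

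It remains to prove the lower bounds in (a). By the shifts just computed, a passage comes near $O$ only if it starts in $L$, and then only at iterates of $F$. Fix $\rho<1$. On the disc of radius $\rho\ell$ about $O$ we have $E\le(\rho^2+o(1))w$. This disc misses all points of $L$ with $E$ close to $w$, and these have positive area. So it does not seal.

Each $T^{-j}$ with $0\le j<n$ has bounded derivative. It therefore maps a disc of radius $r$ about $T^jO$ into the disc of radius $Cr$ about $O$. Small discs at the remaining saddles, if there are any, miss the passages from $L$. Hence in any sealing union of centred discs, some radius is at least a constant times $\ell$. ∎

### D. Arbitrary values of the parameter

The following elementary statements do not use (2). Part (c) of the first is the overlap computation behind the extremal index in [9].

**Proposition 1.** *Let $k$, $R$ and $B$ be arbitrary, and let $D_r(z)$ be the disc of radius $r$ about $z$.*

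*(a) We have $\Phi(\Omega)\le|\Omega|$, with equality for $\Omega\subset\mathcal L$. So the least area of a sealing set is $\Phi$.*

*(b) For almost every point $z$ that lies on a passage, $\Phi(D_r(z))/(\pi r^2)\to1$ as $r\to0$.*

*(c) Let $z$ be a hyperbolic point of period $n$ whose orbit avoids $\overline{\mathcal L}$, and let $\chi=\|DT^n(z)\|$ be the operator norm. Then*
$$\limsup_{r\to0}\frac{\Phi(D_r(z))}{\pi r^2}\le1-\frac4\pi\arctan\frac1\chi<1.$$

*Proof.* (a) Let $\mathcal L_j$ be the set of points whose passage first meets $\Omega$ at step $j$. The sets $T^j\mathcal L_j\subset\Omega$ are disjoint, because $j+1$ is the time since the last visit to $R$. Their areas add up to $\Phi(\Omega)$.

(b) Let $M_j$ be the set of $j$th points of passages. Then $\Phi(\Omega)\ge|\Omega\cap M_j|$. Apply (a) and the Lebesgue density theorem to each $M_j$.

(c) For small $r$, no passage meets $D=D_r(z)$ in its first $n$ steps. Every first hit therefore lies in $D\setminus T^nD$. After rescaling, $T^nD$ tends to an ellipse with semi-axes $\chi$ and $1/\chi$. Its intersection with the unit disc has area $4\arctan(1/\chi)$. ∎

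So a sufficiently small disc works better at a typical point of an escape channel than at the hyperbolic point. The last statement concerns the ejection of a chain, which occurs when a surrounding invariant curve breaks.

**Proposition 2.** *Suppose that at $k=k_c$ an invariant Jordan curve with irrational rotation number bounds an invariant region $R$. Let $z$ belong to the minimal set of the curve, and let $B$ be at positive distance from $R$. For every $r>0$, the disc $D_r(z)$ seals for all $k$ close enough to $k_c$.*

*Proof.* Every orbit on the curve accumulates at $z$. By compactness, there is $N$ such that each of them comes within $r/2$ of $z$ in at most $N$ steps. Every point of $T(R)\setminus R$ lies within $O(|k-k_c|)$ of the curve. For $k$ near $k_c$, it follows an orbit of the curve closely for $N$ steps. It therefore enters $D_r(z)$ before it can reach $B$. ∎

## V. Conclusion

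Control at a hyperbolic point works because the whole escaping flux passes through a small triangle there. For the main resonance at small $k$, this makes the hyperbolic point the asymptotically best centre for one disc, and an exponentially small disc stops all escape. The reason is that both exit lobes pass through that disc.

A single lobe is caught more cheaply upstream, where one step of the channel is about as long as it is wide. This halves the required area for the main resonance. For the emitted chains it reduces the area by an unbounded factor.

Theorems 1 and 2 concern escape across a resonance boundary as $k\to0$ or $k\to k_0$. They give no numerical radii at the values $1.46\le k\le1.98$ simulated in [6], where only the results of Sec. IV D are available. We have not computed the fitted diffusion exponent for controls that do not seal. It also remains open whether the pair in Theorem 1(c) is the best pair of discs, and whether the disc in Theorem 2(b) is optimal.
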